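\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A short proof that large chromatic number forces\\ an induced $3k$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bonamy, Charbit and Thomass\'e proved that the chromatic number is bounded on
graphs in which no induced cycle has length divisible by $3$. We give a short
and self-contained proof of their theorem, with an explicit bound.
\end{abstract}

\section{Introduction}

Breadth-first search colors a graph with no odd cycle at once, since all its
levels are stable sets. When only the induced cycles are restricted, one may
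still hope that the levels are easy to color. This is much harder to show,
because a cycle closed through the upper levels tends to have chords. Here we
carry out this plan for induced cycles of length divisible by $3$.

We borrow the vocabulary of Bonamy, Charbit and Thomass\'e~\cite{bct}. The
length of a path or a cycle, taken modulo $3$, is its {\it trinity}, and a graph
in which no induced cycle has trinity $0$ is a {\it trinity graph}. In
particular, such a graph has no triangle. Kalai and Meshulam were led to this
class by topology: the independence complex of a cycle has total reduced Betti
number $2$ if the cycle has trinity $0$, and $1$ otherwise. They asked whether
trinity graphs have bounded chromatic number, and the main theorem
of~\cite{bct} says that they do.

The proof in~\cite{bct} finds one of two structures, a shadow or an antishadow.
It then reduces the problem to $C_5$-free graphs in three stages, and rules out
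each structure by its own case analysis. The theorem has since been recovered
from much more general results. Scott and Seymour showed that large chromatic
number forces induced cycles of many consecutive lengths in triangle-free
graphs~\cite{ss4}, and induced cycles of every residue modulo any fixed integer
when the clique number is bounded~\cite{ss10}. Recently Hickingbotham,
Illingworth, Micek and Walczak~\cite[Theorem~8.5]{himw} obtained the case of
residue $0$ in their work on asymptotic dimension.

The proof given here is direct and relies on no outside result. We bound the
chromatic number of the second level of a breadth-first search, then of the
third level, and then of all levels. The last two steps use the same
construction, which yields three induced paths with the same ends and different
trinities.

Several ingredients are known. The bound on the second level, with its proof, is
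due to Scott and Seymour~\cite[3.1]{ss4}. Trinity changing paths, and their use
to produce rich sets, come from~\cite{bct}. The proof of Lemma~\ref{one} follows
the work of Chudnovsky, Scott, Seymour and Spirkl on long odd
holes~\cite[2.1, 2.2 and 3.1]{csss}. From it we take the ranking by earliest
grandparent and the active vertices, and also the idea of closing a cycle
outside a few balls of radius $3$. We add two things. The first is a property of
their construction which survives concatenation (Corollary~\ref{two}), so that
it controls trinity and not only parity. The second is a count of six paths
which settles the third level (Theorem~\ref{third}). Together they make shadows,
antishadows and the study of $C_5$ unnecessary.

The bound we reach is $13\cdot 10^6$. We have preferred short arguments to small
constants, and the truth should be far lower: it is suggested in~\cite{km} that
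three colors might be enough.

All graphs are finite and simple, and we identify a set of vertices with the
subgraph it induces. A set (or a vertex) $X$ {\it sees} a set $Y$ if some edge
has one end in $X$ and the other in $Y$. Two disjoint sets which do not see each
other are {\it independent}. A set $A$ {\it dominates} $X$ if each vertex of $X$
sees $A$. When $A$ is minimal with this property, each $a\in A$ has a
{\it private neighbor} in $X$, whose only neighbor in $A$ is $a$.

The {\it level} $N_\ell(r)$, or just $N_\ell$, is the set of vertices at
distance exactly $\ell$ from a vertex $r$. Using one palette for the even levels
and another for the odd levels, we find that some level of a connected graph $G$
has chromatic number at least $\chi(G)/2$. We also need the following immediate
fact, which is the basic step in the path argument of Gy\'arf\'as~\cite{gya}.

\begin{fact}\label{step}
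Let $S$ be a nonempty subset of a connected set $C$, with $\chi(S)<\chi(C)$.
Then $C\setminus S$ has a component $D$ with $\chi(D)\geq\chi(C)-\chi(S)$, and
some vertex of $S$ sees $D$.
\end{fact}

\section{Excluding odd cycles from the second level}

The first step only uses the absence of triangles and of induced $6$-cycles.
Note that in a triangle-free graph, a chord of a $6$-cycle must join two
opposite vertices.

\begin{lemma}[\cite{ss4}]\label{second}
For every vertex $r$ of a trinity graph, $N_2(r)$ is bipartite.
\end{lemma}

\begin{proof}
Otherwise $N_2$ contains an induced odd cycle, of length at least $5$. For $v$
on this cycle, let $S(v)$ be the nonempty set of its neighbors in the stable set
$N_1$. If $u,v,u'$ are consecutive on the cycle, then one of $S(u),S(u')$
contains the other. Indeed, vertices $x\in S(u)\setminus S(u')$ and
$y\in S(u')\setminus S(u)$ would give the induced $6$-cycle $rxuvu'y$.

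Now take five consecutive vertices $v_1,\dots,v_5$ of the cycle, with $|S(v_3)|$
minimum. Then $S(v_3)\subseteq S(v_1)\cap S(v_5)$. Pick $x\in S(v_3)$ and
$y\in S(v_2)\cap S(v_4)$. These are distinct as there is no triangle, and
$xv_1v_2yv_4v_5$ is an induced $6$-cycle, a contradiction.
\end{proof}

\section{Guarded trinity changing paths}

We want induced paths of different trinities which lead into a set $D$ of large
chromatic number. To close them into induced cycles later, we must control the
vertices which see both $D$ and the paths. This will be done by a few guards.

A {\it tail} is a pair $(w,C)$, where $C$ is a connected set and $w\notin C$ is
a vertex which sees $C$. Let $(w,C)$ and $(z,D)$ be tails of a graph $G$ with
$D\cup\{z\}\subseteq C$, and let $k\in\{1,2\}$. Consider a family of induced
$wz$-paths of $G$ in which $k+1$ different trinities occur. Its {\it body} $T$
is the set of all vertices of these paths except $z$. The family is a
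{\it guarded trinity changing path} ({\it guarded TCP}) of {\it order} $k$ from
$(w,C)$ to $(z,D)$ if there is a set $F\subseteq T$ of at most $4k$ {\it guards}
such that:
\begin{itemize}
\item[(i)] $T\setminus F\subseteq C\cup\{w\}$,
\item[(ii)] $T$ and $D$ are independent,
\item[(iii)] every vertex of $G$ which sees both $D$ and $T$ sees $F$.
\end{itemize}
The guards are allowed to lie outside $C$, and this freedom is what makes (iii)
achievable. From now on, $c$ denotes a positive integer.

\begin{lemma}\label{one}
Let $(w,C)$ be a tail of a trinity graph $G$ with $\chi(C)\geq 6c+30$. There is
a guarded TCP of order $1$ from $(w,C)$ to some tail $(z,D)$ with
$\chi(D)\geq c$.
\end{lemma}

\begin{proof}
Let $M_0,M_1,\dots$ be the levels of $w$ in the graph induced by $C\cup\{w\}$.
Choose $t$ with $\chi(M_t)\geq 3c+15$. We have $t\geq 2$, since $M_0$ and $M_1$
are stable. List the vertices of $M_0\cup\dots\cup M_{t-2}$ level by level as
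$s_1=w,s_2,\dots,s_n$. None of them sees $M_t$.

The {\it rank} $f(v)$ of a vertex $v\in M_t$ is the least $i$ such that $v$ and
$s_i$ have a common neighbor in the whole graph $G$. It exists, as $v$ is at
distance $2$ from $M_{t-2}$. Let $m_v$ be a common neighbor of $v$ and
$s_{f(v)}$, and note that $m_v$ is neither in the list nor in $M_t$. Let $P_v$
be a shortest path from $w$ to $s_{f(v)}$ in $C\cup\{w\}$, followed by $m_v$ and
$v$. The vertices before $m_v$ have index at most $f(v)$ in the list, so $P_v$
is induced by the minimality of $f(v)$. Choose $H\subseteq M_t$ with
$\chi(H)\geq c+5$ such that all paths $P_v$ with $v\in H$ have the same trinity.

Call $v\in H$ {\it active} if it sees a connected set $D_v\subseteq H$ with
$\chi(D_v)\geq c+2$ whose vertices all have rank greater than $f(v)$. Every
connected subset of $H$ with chromatic number at least $c+4$ contains an active
vertex. Indeed, its vertices of least rank, say $i$, lie in $N_2(s_i)$, so they
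form a bipartite set $S$ by Lemma~\ref{second}, and Fact~\ref{step} applies.
Hence the inactive vertices of $H$ have chromatic number at most $c+3$, and
there are two adjacent active vertices $u,v$.

Let $D'$ be $D_v$ if $f(u)\leq f(v)$, and $D_u$ otherwise. All ranks in $D'$
exceed both $f(u)$ and $f(v)$. Set $T=V(P_u)\cup V(P_v)$ and
$F=\{u,v,m_u,m_v\}$. Then $T$ is disjoint from $D'$, and the definition of the
rank gives:
\begin{equation}\label{far}
\text{no vertex of $G$ sees both $D'$ and $T\setminus F$.}
\end{equation}
In particular $m_u$ and $m_v$ do not see $D'$. So $u$ and $v$ are the only
vertices of $T$ which can see $D'$.

The neighbors of $u$ or $v$ in $D'$ form a nonempty bipartite set $S'$. By
Fact~\ref{step}, some $z\in S'$ sees a component $D$ of $D'\setminus S'$ with
$\chi(D)\geq c$. By symmetry, assume that $zv$ is an edge. As there is no
triangle, neither $zu$ nor $vm_u$ is an edge. Thus $P_vz$ and $P_uvz$ are
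induced $wz$-paths, and their trinities differ by one. Their body is $T$.
Properties (i) and (ii) hold by construction, and (iii) follows
from~\eqref{far}.
\end{proof}

Two applications of the lemma give all three trinities.

\begin{corollary}\label{two}
Let $(w,C)$ be a tail of a trinity graph $G$ with $\chi(C)\geq 36c+210$. There
is a guarded TCP of order $2$ from $(w,C)$ to some tail $(z,D)$ with
$\chi(D)\geq c$, whose body $T$ is such that $T\setminus\{w\}$ is connected.
\end{corollary}

\begin{proof}
Lemma~\ref{one} gives a first guarded TCP, with body $T_1$ and guards $F_1$,
from $(w,C)$ to a tail $(z_1,D_1)$ with $\chi(D_1)\geq 6c+30$. Let $G'$ be
obtained from $G$ by deleting $T_1$ and every vertex other than $z_1$ which sees
$T_1$. By (ii), $(z_1,D_1)$ is a tail of $G'$. Lemma~\ref{one}, applied in $G'$,
gives a second guarded TCP, with body $T_2$ and guards $F_2$, from $(z_1,D_1)$
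to a tail $(z,D)$ with $\chi(D)\geq c$.

By the definition of $G'$, any path of the first family followed by any path of
the second is an induced $wz$-path of $G$. Each half offers two trinities, so
all three occur. The body of this new family is $T=T_1\cup T_2$, and
$T\setminus\{w\}$ is connected because $z_1$ is an internal vertex of every
path. With $F=F_1\cup F_2$, properties (i) and (ii) are inherited from the two
halves. For (iii), let $x$ see $D$ and $T$. If $x$ sees $T_1$, then it sees
$F_1$, since $D\subseteq D_1$. Otherwise $x$ sees $T_2$, and $x$ belongs to $G'$
because $x\notin T_1$ by (ii). Hence $x$ sees $F_2$.
\end{proof}

Such a family can never be closed, and we record this for the next two sections.

\begin{fact}\label{close}
Let $G$ be a trinity graph, and let $T$ be the body of a guarded TCP of order
$2$ from $(w,C)$ to $(z,D)$ in an induced subgraph of $G$. No connected set $K$
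of $G$ which is independent of $T\setminus\{w\}$ is seen by both $w$ and $z$.
\end{fact}

\begin{proof}
The vertices $w,z$ are nonadjacent, being joined by induced paths of different
lengths. Both see $T\setminus\{w\}$, so neither belongs to $K$. A shortest
$wz$-path with its internal vertices in $K$ would form an induced cycle with
each path of the family, and one of these cycles would have trinity $0$.
\end{proof}

\section{Rich sets and the third level}

In this section $G$ is a trinity graph, and the levels are those of a fixed
vertex $r$. A set is called rich in~\cite{bct} when all its vertices see each of
many pairwise independent blocks. Three blocks will be enough here, and we split
them off one at a time.

\begin{lemma}\label{block}
Every connected set $C\subseteq N_3$ with $\chi(C)\geq 36c+210$ contains two
independent connected sets $B$ and $D$ such that $\chi(D)\geq c$ and every
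vertex of $N_2$ which sees $D$ also sees $B$.
\end{lemma}

\begin{proof}
Let $w\in N_2$ see $C$. Apply Corollary~\ref{two} in the graph induced by
$C\cup\{w\}$, and set $B=T\setminus\{w\}\subseteq C$. If some $x\in N_2$ sees
$D$ but not $B$, then $K=D\cup\{x\}\cup N_1\cup\{r\}$ contradicts
Fact~\ref{close}.
\end{proof}

What is special about the third level is that we know the exact length of the
paths which close a cycle through $r$.

\begin{theorem}\label{third}
In a trinity graph, the set of vertices at distance at most $3$ from any vertex
$r$ has chromatic number at most $20000$.
\end{theorem}

\begin{proof}
Assume not. By Lemma~\ref{second}, four colors suffice for
$N_0\cup N_1\cup N_2$, so some component of $N_3$ has chromatic number at least
$19434=36\cdot 534+210$. Note that $534=36\cdot 9+210$. We apply
Lemma~\ref{block} to this component with $c=534$, and then to the resulting set
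$D$ with $c=9$. This gives three pairwise independent connected sets
$B_1,B_2,B_3\subseteq N_3$, the {\it blocks}, such that $\chi(B_3)\geq 9$ and
every vertex of $N_2$ which sees $B_3$ sees all three blocks.

Let $X$ be the set of vertices of $N_2$ which see $B_3$, and let
$A\subseteq N_1$ be a minimal set dominating $X$. The bipartite sets $N_2(a)$
with $a\in A$ cover $B_3$, so $|A|\geq 5$. Take a private neighbor in $X$ for
each vertex of $A$. Since $N_2$ is bipartite, three of them, say $x,y,z$, are
pairwise nonadjacent. Any two of $x,y,z$ are joined by an induced path of length
$4$ through $A$ and $r$ which the third one does not see. We call it their
{\it up-path}. Its internal vertices see no block.

A {\it link} is an induced path between two of $x,y,z$ whose internal vertices
all lie in one block. It is {\it free} if the third of $x,y,z$ does not see it.
There are three ways to make an induced cycle out of links, and each gives a
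constraint.
\begin{enumerate}
\item No link has trinity $2$, since it forms an induced cycle with the up-path
between its ends. In particular, no vertex of a block is adjacent to two of
$x,y,z$.
\item Two links in different blocks with the same pair of ends do not both have
trinity $0$, since they form an induced cycle.
\item Two free links in different blocks with different pairs of ends do not
both have trinity $1$, since they form an induced cycle with the up-path of the
remaining pair.
\end{enumerate}

In any given block, a shortest link from $x$ to $\{y,z\}$ is free. Indeed, if it
ends at $y$, say, then by minimality $z$ can only see its last internal vertex,
which the first constraint forbids. By symmetry, each of $x,y,z$ is an end of a
free link in every block. So we can select in each block two free links with
different pairs of ends.

Consider the six selected links. By the second constraint, those of trinity $0$
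have distinct pairs of ends. Hence at least three have trinity $1$. The links of
trinity $1$ then meet at least two blocks, so by the third constraint they all
have the same ends, say $x$ and $y$. But each block contains a selected link
with $z$ as an end. These three links have trinity $0$, and two of them have the
same pair of ends, a contradiction.
\end{proof}

\section{All levels have bounded chromatic number}

So far the guards have played no role. Theorem~\ref{third} now lets us find a
vertex far from all of them, and from such a vertex we can climb to the root
without seeing the paths.

\begin{theorem}\label{main}
Every graph with no induced cycle of length divisible by $3$ has chromatic
number less than $13\cdot 10^6$.
\end{theorem}

\begin{proof}
Let $G$ be a connected counterexample, let $r$ be a vertex of $G$, and set
$c=9\cdot 20000+1$. Since $2(36c+210)<13\cdot 10^6$, some level $N_\ell$ has a
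component $C$ with $\chi(C)\geq 36c+210$. By Theorem~\ref{third}, $\ell\geq 4$.
Let $w\in N_{\ell-1}$ see $C$, and let $w'\in N_{\ell-2}$ be a neighbor of $w$.
Let $G'$ be the graph induced by $C$, $w$ and the vertices of $N_{\ell-1}$ which
are not adjacent to $w'$. Corollary~\ref{two}, applied in $G'$, gives a guarded
TCP of order $2$, with body $T$ and guards $F$, from $(w,C)$ to a tail $(z,D)$
with $\chi(D)\geq c$.

The set $F\cup\{w'\}$ has at most nine vertices. By Theorem~\ref{third}, some
$y\in D$ is at distance at least $4$ in $G$ from all of them. Let
$x\in N_{\ell-1}$ be a neighbor of $y$, and let $x'\in N_{\ell-2}$ be a neighbor
of $x$. Then neither $x$ nor $x'$ sees $F\cup\{w'\}$. The set
\[
K=D\cup\{x,x',w'\}\cup N_0\cup\dots\cup N_{\ell-3}
\]
is connected, and is seen by both $w$ and $z$. It is disjoint from $T$, by (ii)
for $D\cup\{x\}$, and because its other vertices are not in $G'$. Moreover, it
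does not see $T\setminus\{w\}$:
\begin{itemize}
\item The set $D$ does not see $T$, by (ii).
\item The vertex $x$ is not adjacent to $w'$, so it belongs to $G'$. It sees $D$
but not $F$, so by (iii) it does not see $T$.
\item The vertex $x'$ sees neither $C$ nor $F$, and
$T\setminus\{w\}\subseteq C\cup F$ by (i).
\item The only neighbor of $w'$ in $G'$ is $w$, and the levels
$N_0,\dots,N_{\ell-3}$ do not see $G'$.
\end{itemize}
This contradicts Fact~\ref{close}.
\end{proof}

\end{document}
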